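\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{mlemma}[thm]{Main Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\lam}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lv}{\mathrm{Lv}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\U}[1]{\underline{#1}}

\title{Fusion Rings of Loop Groups by Leading Terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We derive Douglas's presentations of the fusion rings of the simple, simply connected Lie groups from one elementary induction, which is the same for all groups and all levels.
\end{abstract}

\maketitle

\section{Introduction}

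Let $G$ be a compact, simple, simply connected Lie group of rank $n$. The level $k$ positive energy representations of its loop group span the fusion ring $F_k[G]$, which is the quotient of the representation ring $R[G]$ by the fusion ideal $I_k$. The Kac--Walton formula describes $I_k$ by infinitely many relations. Douglas~\cite{douglas} found, for each $G$, explicit generators whose number is bounded independently of $k$. His proof starts from a resolution of the fusion ring arising in twisted $K$-homology~\cite{douglas-sfi} and reduces the problem to the kernel of an induction map. It then computes that kernel from Steinberg's basis theorem~\cite{steinberg}, in three different ways according to the group and the level.

We give a direct proof, which needs no resolution, no basis theorem and no computation of kernels. It also shows that nearly half of the generators listed for $F_4$, and for $E_8$ at odd level, can be dropped.

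Write $[\lam]\in R[G]$ for the Weyl character of a weight $\lam$, and $\theta$ for the highest root. To a weight $c$ of level $k+d$, with $d\ge1$, attach the following element of $I_k$:
\[
r(c)=\begin{cases} [c] & \text{if } d=1,\\ [c]+[c-(d-1)\theta] & \text{if } d>1.\end{cases}
\]

\begin{thm}\label{thm-main}
At every level $k$, the ideal $I_k$ in the presentation $F_k[G]=R[G]/I_k$ is generated by the following elements.
\begin{description}
\item[$SU(n+1)$ and $Sp(n)$] $[k\lam_1+\lam_j]$ for $1\le j\le n$.
\smallskip
\item[$Spin(2n+1)$, $n\ge3$] $[k\lam_1+\lam_j]$ for $j\ne2$; \ $[(k-1)\lam_1+\lam_j]$ for $2\le j\le n-1$; and
\[ [k\lam_1+\lam_2]+[k\lam_1],\qquad [(k-1)\lam_1+2\lam_n].\]
\item[$Spin(2n)$, $n\ge4$] $[k\lam_1+\lam_j]$ for $j\ne2$; \ $[(k-1)\lam_1+\lam_j]$ for $2\le j\le n-2$; and
\[ [k\lam_1+\lam_2]+[k\lam_1],\qquad [(k-1)\lam_1+\lam_{n-1}+\lam_n],\qquad [k\lam_1+\lam_{n-1}+\lam_n].\]
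\item[$G_2$] $r(\lceil k/2\rceil\lam_2+x)$, where $x=(0,1),(1,0),(3,-1)$ for even $k$, and $x=(0,0),(3,-1),(2,-1)$ for odd $k$.
\smallskip
\item[$F_4$] $r(\lceil k/2\rceil\lam_1+x)$, for the $12$ weights $x$ given in Table~\ref{tab-f4} for the parity of $k$.
\smallskip
\item[$E_6$] $[k\lam_1+x]-f_x\,[k\lam_1]$, for the $26$ weights $x$ of Table~\ref{tab-e6}.
\smallskip
\item[$E_7$] $[k\lam_7+x]-f_x\,[k\lam_7]$, for the $55$ weights $x$ of Table~\ref{tab-e7}.
\smallskip
\item[$E_8$] $r(\lfloor k/2\rfloor\lam_8+x)$, for the $120$ weights $x$ of Table~\ref{tab-e8}, the first eight of which are to be doubled when $k$ is odd.
\end{description}
\smallskip
The fundamental weights $\lam_j$ are numbered as in Bourbaki~\cite{bourbaki}, and $(x_1,\dots,x_n)$ stands for $\sum x_j\lam_j$. The coefficient $f_x\in R[G]$ is zero except in the cases shown in Table~\ref{tab-f}.
\end{thm}

This contains Theorem~1.1 of~\cite{douglas}. The generators are exactly Douglas's, except that he lists $22$ or $23$ for $F_4$, and $215$ for $E_8$ at odd level. In those cases his lists consist of ours together with further elements $r(c)$, so they generate the same ideal; see Section~\ref{sec-fe}. We define $[\lam]$ by Weyl's formula whether or not $\lam$ is dominant. This agrees with Douglas's convention at small levels, which therefore need no separate treatment.

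The idea of the proof is to order the weights by their distance from a generic point $p$ near a nonzero vertex of the alcove. The Weyl chambers, translated to $p$, cut the weight lattice into orthants. If a relation has the corner of an orthant as its leading term, then its multiples provide every weight of that orthant as a leading term. So one relation for each orthant suffices. Deducing Theorem~\ref{thm-main} is then a matter of listing corners. For the exceptional groups this is a finite calculation, arranged below so that each entry can be checked by hand.

Types $A$ and $C$ go back to Gepner and to Gepner and Schwimmer~\cite{gepner,gs}, with proofs over the integers by Bouwknegt and Ridout~\cite{br}. Leading term arguments for general $G$ appear in~\cite{br} and in the work of Andersen and Stroppel~\cite{as}. There weights are measured from the origin, and the resulting generating sets grow with $k$. From Douglas we take the choice of vertex, the insight that Steinberg's weights moved to that vertex should index the generators, and the use of reflections in an induction on length. Multiplying by an orbit sum and discarding lower terms is the familiar way to see that Steinberg's weights span; compare Garsia and Stanton~\cite{garsia}, Ananyevskiy~\cite{anan}, and Samokhin and van der Kallen~\cite{svdk}. Their description by a perturbation is remarked on by Zhou~\cite{zhou}. Our contribution is to run that straightening argument directly on Weyl characters, around a point of the alcove, in a norm suited both to orbit sums and to affine reflections. We do not address whether $n$ generators always suffice; there are nonconstructive proofs of this in rank two~\cite{bak} and when $k+h^\vee$ is prime~\cite{braun}.

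Section~\ref{sec-corners} proves the main lemma, that relations at the corners generate the fusion ideal. Section~\ref{sec-vertex} chooses $p$ and gives a formula for the corners. Section~\ref{sec-comp} evaluates the formula for each group.

\section{Corners determine the fusion ideal}\label{sec-corners}

We use the following notation. Weyl chambers are always open.
\begin{align*}
\Lambda,\ W,\ C &= \text{weight lattice, Weyl group, dominant chamber}\\
\alpha_1,\dots,\alpha_n &= \text{simple roots, supplemented by } \alpha_0=-\theta\\
x_j,\ \Lv(x) &= \langle x,\alpha_j^\vee\rangle,\ \langle x,\theta^\vee\rangle, \text{ the coordinates and the level of } x\in\Lambda\otimes\mathbb R\\
y_j(x) &= x_j+1 \text{ for } 1\le j\le n, \text{ and } k+1-\Lv(x) \text{ for } j=0\\
s_j\cdot x &= x-y_j(x)\alpha_j, \text{ the reflection in the hyperplane } y_j=0\\
\Delta &= \text{the open alcove on which } y_0,\dots,y_n \text{ are all positive}\\
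A_k &= \Lambda\cap\Delta, \text{ the dominant weights of level at most } k\\
[\lam] &= \Alt(e^{\lam+\rho})/\Alt(e^\rho), \text{ where } \Alt=\textstyle\sum_{w\in W}\det(w)\,w \text{ and } \rho=\sum\lam_j
\end{align*}
Thus $[s_j\cdot\lam]=-[\lam]$ for $1\le j\le n$. Since $\Alt$ is linear over $R[G]=\ZZ[\Lambda]^W$, we have Brauer's formula
\begin{equation}\label{eq-brauer}
f\,[\lam]=\sum_\mu f(\mu)\,[\lam+\mu]\qquad\text{for } f=\sum_\mu f(\mu)e^\mu\in R[G],\ \lam\in\Lambda .
\end{equation}

The only fact about fusion that we use is the Kac--Walton formula~\cite{kac,walton}, which is also an input to~\cite{douglas}. For its proof see~\cite{faltings,teleman}, and for this formulation see~\cite[Section~3]{bk}.

\begin{prop}\label{prop-kw}
The ring homomorphism $\pi:R[G]\to F_k[G]$, whose kernel is $I_k$, takes the characters $[\lam]$ with $\lam\in A_k$ to a $\ZZ$-basis. It satisfies $\pi[s_j\cdot\lam]=-\pi[\lam]$ for all $\lam\in\Lambda$ and $0\le j\le n$.
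\end{prop}

In particular $[\lam]\in I_k$ when some $y_j(\lam)$ vanishes. If $c$ has level $k+d$ then $s_0\cdot c=c-(d-1)\theta$, so $r(c)$ does lie in $I_k$.

All distances will be measured in the $W$-invariant norm
\[
\|x\|=\sum_{\alpha>0}|\langle x,\alpha^\vee\rangle| .
\]
The triangle inequality $\|x+x'\|\le\|x\|+\|x'\|$ is strict exactly when some coroot is positive on one of $x,x'$ and negative on the other. In particular this norm, unlike the Euclidean one, is additive on each closed chamber.

\begin{lemma}\label{lem-reflect}
If $p\in\Delta$ and $y_j(x)<0$, then $\|s_j\cdot x-p\|<\|x-p\|$.
\end{lemma}

\begin{proof}
Let $z$ be the point of the segment from $p$ to $x$ at which $y_j=0$. The coroot $\alpha_j^\vee$ is positive on $s_j\cdot x-z$ and negative on $z-p$. Hence
\[
\|s_j\cdot x-p\|<\|s_j\cdot x-z\|+\|z-p\|=\|x-z\|+\|z-p\|=\|x-p\|.\qedhere
\]
\end{proof}

Fix a \emph{base point}, that is, a point $p\in\Delta$ of level greater than $k$ on which no coroot takes an integer value. Every weight lies in $p+D$ for a unique Weyl chamber $D$. Let $\beta_1,\dots,\beta_n$ and $\om_1,\dots,\om_n$ be the simple roots and fundamental weights belonging to $D$. Since the $\om_j$ are a basis of $\Lambda$,
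\begin{equation}\label{eq-orthant}
\Lambda\cap(p+D)=c_D+(\Lambda\cap\overline D),\qquad\text{where}\quad c_D=\sum_j\big\lceil\langle p,\beta_j^\vee\rangle\big\rceil\,\om_j .
\end{equation}

\begin{defn}
The weight $c_D$ is the \emph{corner} of $D$. The chamber $D$ is \emph{outward} if $\theta^\vee$ is positive on $D$, and so is each of $\alpha_1^\vee,\dots,\alpha_n^\vee$ that is negative on $p$. A \emph{reducing relation} for a weight $c$ is an element of $I_k$ of the form $[c]+\sum a_\mu[\mu]$, where the $a_\mu$ are integers and each weight $\mu$ is strictly closer to $p$ than $c$ is.
\end{defn}

\begin{mlemma}\label{lem-main}
If an ideal $J\subset I_k$ contains a reducing relation for the corner of every outward chamber, then $J=I_k$.
\end{mlemma}

\begin{proof}
Let $M$ be the additive subgroup $J+\sum_{\lam\in A_k}\ZZ[\lam]$ of $R[G]$. By Proposition~\ref{prop-kw} we have $M\cap I_k=J$, so it is enough to show that $[\lam]\in M$ for every $\lam\in\Lambda$. A ball contains finitely many weights, so we may use induction on $\|\lam-p\|$.

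If $\lam\in A_k$ there is nothing to prove. If $\lam$ is not dominant, then $y_j(\lam)\le0$ for some $j\ge1$. Either $y_j(\lam)=0$ and $[\lam]=0$, or $[\lam]=-[s_j\cdot\lam]$ lies in $M$ by Lemma~\ref{lem-reflect} and induction.

In the remaining case $\lam$ is dominant of level at least $k+1$, so the chamber $D$ containing $\lam-p$ is outward. By~\eqref{eq-orthant} we can write $\lam=c+\nu$ with $c=c_D$ and $\nu\in\overline D$. As $c-p\in D$,
\[
\|\lam-p\|=\|c-p\|+\|\nu\| .
\]
Multiply the reducing relation for $c$ by the orbit sum $\sum_{\nu'\in W\nu}e^{\nu'}$. By~\eqref{eq-brauer},
\[
[\lam]+\sum_{\nu'\ne\nu}[c+\nu']+\sum_{\mu,\,\nu'}a_\mu[\mu+\nu']\ \in\ J .
\]
An orbit meets $\overline D$ only once. So for $\nu'\neq\nu$ some $\beta_j^\vee$ is negative on $\nu'$, while it is positive on $c-p$. This gives $\|c+\nu'-p\|<\|c-p\|+\|\nu\|$. We also have $\|\mu+\nu'-p\|\le\|\mu-p\|+\|\nu\|<\|c-p\|+\|\nu\|$. By induction every term of the two sums lies in $M$, and therefore so does $[\lam]$.
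\end{proof}

\begin{cor}\label{cor-uniform}
For any base point, $I_k$ is generated by the elements $r(c_D)$ with $D$ outward.
\end{cor}

\begin{proof}
We have $\Lv(c_D)>\Lv(p)>k$, so $r(c_D)$ is defined. It is a reducing relation by Lemma~\ref{lem-reflect}.
\end{proof}

\section{Corners at a vertex of the alcove}\label{sec-vertex}

There are few outward chambers when $p$ is close to a suitable vertex. Following Douglas, take $i=2,7,8$ for $G_2,E_7,E_8$ respectively, and $i=1$ for all other groups. The plates of~\cite{bourbaki} show that there are two cases.
\begin{itemize}
\item[(a)] In types $A,B,D,E_6,E_7$, the weight $\lam_i$ has level one, and the roots $\alpha_j$ with $0\le j\le n$, $j\ne i$, are the simple roots of a chamber. We write that chamber as $uC$, with $u\in W$.
\item[(b)] In type $C$ we have $\theta=2\lam_i$, and in types $G_2,F_4,E_8$ we have $\theta=\lam_i$.
\end{itemize}
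Put $\xi=\lceil k/2\rceil\lam_i$ for $G_2,F_4,E_8$, and $\xi=k\lam_i$ otherwise. Let $\sigma=1$ if $\xi$ has level $k$, and $\sigma=-1$ if it has level $k+1$. For all small $\eps>0$,
\[
p=\xi+\sigma\eps\lam_i-\eps^2\rho
\]
is a base point, and $p_i$ is its only positive coordinate. The outward chambers are therefore the chambers in the cone $K=\{x\mid x_l>0\text{ for }1\le l\le n,\ l\ne i\}$ on which $\theta^\vee$ is positive.

\subsection{The corner formula}

For a chamber $D=w^{-1}C$ in $K$, put $\beta_j=w^{-1}\alpha_j$ and $\om_j=w^{-1}\lam_j$, and call $b=w\lam_i$ the \emph{index} of $D$. Then $b_j=\langle\lam_i,\beta_j^\vee\rangle$ and $\lam_i=\sum b_j\om_j$. Since $K$ is a chamber for the stabilizer of $\lam_i$, the index gives a bijection from the chambers in $K$ to the orbit $W\lam_i$.

\begin{prop}\label{prop-corner}
In case \textup{(a)}, the chamber $D$ with index $b$ is outward unless $b$ is the lowest weight of $W\lam_i$. In case \textup{(b)}, it is outward exactly when $b$ is a positive multiple of a positive root. In both cases
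\[
c_D=\xi+\sum_{j\,:\ \sigma b_j>0}\om_j .
\]
\end{prop}

\begin{proof}
In case (a), the part of $K$ on which $\theta^\vee<0$ is the single chamber $uC$, and its index has all $b_j\le0$. In case (b), observe that $\theta^\vee$ is positive on $w^{-1}C$ exactly when $w\theta$ is a positive root.

The number $\langle p-\xi,\beta_j^\vee\rangle=\sigma\eps b_j-\eps^2\langle\rho,\beta_j^\vee\rangle$ is small, and has the sign of $\sigma b_j$ if $b_j\ne0$. If $b_j=0$, then $\beta_j$ is a combination of the simple roots other than $\alpha_i$. Being positive on $D\subset K$, it is a positive root, and so the number is negative. Rounding up as in~\eqref{eq-orthant} gives the formula.
\end{proof}

The $\om_j$ are found by crossing walls, starting from $C$, where $b=\lam_i$ and $\om_j=\lam_j$. If $b_j\ne0$, then the $j$th wall of $D$ is not a wall of $K$. Crossing it replaces $b$ by $b-b_j\alpha_j$, keeps $\om_l$ for $l\ne j$, and replaces $\om_j$ by
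\begin{equation}\label{eq-cross}
\om_j-\beta_j=-\om_j+\sum_{l\ne j}|\langle\alpha_j,\alpha_l^\vee\rangle|\,\om_l .
\end{equation}

In type $E$ a single sequence of crossings is enough, by a form of the standard conjugacy lemma for parabolic subgroups (compare~\cite{abs}). Write $b=b^0+\sum m_j\alpha_j$, where $b^0=-\lam_6,\ -\lam_7,\ 0$ for $E_6,E_7,E_8$ respectively. The outward chambers are those for which the $m_j$ are nonnegative and not all zero. For them $b_j>0$ implies $m_j>0$.

\begin{lemma}\label{lem-rays}
In type $E$, if $m_j>0$ then $\om_j$ depends only on $j$ and $m_j$. We denote it by $\om_{j,m_j}$.
\end{lemma}

\begin{proof}
Let $b\ne b'$ be indices with the same $m_j>0$, so that $b-b'=\sum_{l\ne j}n_l\alpha_l$. For $l\ne j$ we have $b_l,b'_l\in\{0,\pm1\}$, since $b$ and $b'$ are either conjugates of a minuscule weight or roots other than $\pm\alpha_l$. The sum $\sum n_l(b_l-b'_l)$ is the squared Euclidean length of $b-b'$, so it is positive. After exchanging $b$ and $b'$ if necessary, some $l\neq j$ therefore has $n_l>0$ and $b_l>b'_l$. Then $b_l=1$ or $b'_l=-1$. Crossing the $l$th wall of the corresponding chamber lowers $\sum|n_l|$ and changes neither $m_j$ nor $\om_j$. Conclude by induction.
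\end{proof}

\subsection{Relations in product form}

Corollary~\ref{cor-uniform} and Proposition~\ref{prop-corner} already present every fusion ring. To obtain Douglas's particular generators for $E_6$ and $E_7$ we need one more kind of reducing relation. It comes from the known action of the simple current $[\xi]$ (compare~\cite[Section~3.2]{douglas}), whose proof we include.

\begin{lemma}\label{lem-product}
In case \textup{(a)}, suppose that a corner $c$ is carried to $\xi+u\eta$, with $\eta$ dominant, by $q\ge1$ reflections $s_j$, each applied at a weight where $y_j<0$. Then for small $\eps$ the element $[c]-(-1)^q[\eta][\xi]$ is a reducing relation for $c$.
\end{lemma}

\begin{proof}
For $0\le j\le n$ with $j\ne i$ we have $y_j(\xi)=1$, so $y_j$ vanishes at $v=\xi-u\rho$. The linear reflections in these $\alpha_j$ generate $W$. By Proposition~\ref{prop-kw}, the additive map $\phi:\ZZ[\Lambda]\to F_k[G]$ with $\phi(e^x)=\pi[v+x]$ is therefore alternating under $W$, and $\phi\circ\Alt=|W|\,\phi$. By Weyl's formula, $[\eta]e^{u\rho}$ and $e^{u(\eta+\rho)}$ have the same image under $\Alt$. Since $F_k[G]$ is torsion free, they have the same image under $\phi$. With~\eqref{eq-brauer} this gives
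\[
\pi([\eta][\xi])=\pi[\xi+u\eta]=(-1)^q\pi[c],
\]
so the element lies in $I_k$.

By~\eqref{eq-brauer} again, $[\eta][\xi]$ is a sum of terms $[\xi+\mu]$ with $\mu$ in the convex hull of $W\eta$. Lemma~\ref{lem-reflect}, applied with $\xi\in\Delta$ in place of $p$, gives $\|\mu\|\le\|u\eta\|<\|c-\xi\|$. Thus each $\xi+\mu$ is strictly closer than $c$ to $\xi$, and hence to $p$ when $\eps$ is small.
\end{proof}

\section{Computation of the corners}\label{sec-comp}

We now prove Theorem~\ref{thm-main} by evaluating $x=c_D-\xi$ for each outward chamber, using Proposition~\ref{prop-corner}.

\subsection{Types $A$, $B$, $C$, $D$ and $G_2$}

For the classical groups use the standard vectors $e_t$, so that $\lam_1=e_1$. Put $\gamma_t=e_1+\dots+e_t$. This is $\lam_t$, except that $\gamma_n=2\lam_n$ in types $B$ and $D$, and $\gamma_{n-1}=\lam_{n-1}+\lam_n$ in type $D$. The outward indices are $e_1,\dots,e_n$, together with $-e_2,\dots,-e_n$ in types $B$ and $D$.

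For $b=\pm e_t$, the element $w^{-1}$ takes $b$ to $e_1$ and takes the other standard vectors, in order, to $e_2,e_3,\dots$. In type $D$ with $b=-e_t$, the last of them goes to $-e_n$ instead of $e_n$. We have $x=w^{-1}\sum_{b_j>0}\lam_j$.

\subsubsection*{Types $A$ and $C$}
For $b=e_t$ the sum is $\lam_t=\gamma_t$, which $w$ fixes. The corners are $k\lam_1+\lam_t$, all of level $k+1$, and Corollary~\ref{cor-uniform} gives the stated generators.

\subsubsection*{Types $B$ and $D$}
For $b=e_t$ the sum is again a multiple of $\gamma_t$, fixed by $w$. This gives $x=\lam_t$, except that $x=\lam_{n-1}+\lam_n$ for $t=n-1$ in type $D$. For $b=-e_t$ we get $x=w^{-1}\lam_{t-1}=\gamma_t-\lam_1$, except that $x=\lam_{n-1}$ for $t=n$ in type $D$.

As $\theta=e_1+e_2$, all these corners have level $k+1$, apart from the weights $k\lam_1+\gamma_t$ with $2\le t\le n-1$, which have level $k+2$. For those,
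\[
r(k\lam_1+\gamma_t)=[k\lam_1+\gamma_t]+[k\lam_1+\gamma_t-\lam_2].
\]
The last term is $[k\lam_1]$ when $t=2$. It vanishes when $t>2$, because then $y_2=0$. Corollary~\ref{cor-uniform} gives the stated generators.

\subsubsection*{$G_2$}
There are three positive long roots. Start from $C$, with index $(0,1)$. Crossing wall $2$ gives $b=(3,-1)$ and $\om_2=(3,-1)$. Then crossing wall $1$ gives $b=(-3,2)$ and $\om_1=(2,-1)$. Selecting the positive $b_j$ yields $x=(0,1),(1,0),(3,-1)$, and selecting the negative ones yields $x=(0,0),(3,-1),(2,-1)$. Apply Corollary~\ref{cor-uniform}.

\subsection{Types $E_6$ and $E_7$}\label{sec-e67}

In type $E$ we write a weight as the string of its coordinates with the $i$th omitted, and attach its level as a subscript. This notation is additive. The omitted coordinate is recovered from the levels of the fundamental weights, which are
\[
E_6:\ 1,2,2,3,2,1;\qquad E_7:\ 2,2,3,4,3,2,1;\qquad E_8:\ 2,3,4,6,5,4,3,2.
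\]
An index is recorded by its string $m=m_1\cdots m_n$, with $m_j$ underlined when $b_j>0$.

The chamber $C$ has $m=223432$ for $E_6$ and $m=2346543$ for $E_7$. From it cross the following walls, from left to right:
\begin{align*}
E_6:&\quad 1,3,4,2,5,4,3,1,6,5,4,3,2,4,5,6;\\
E_7:&\quad 7,6,5,4,2,3,4,5,6,7,1,3,4,5,6,2,4,5,3,4,2,1,3,4,5,6,7.
\end{align*}
Each crossing of a wall $j$ lowers $m_j$ by one. By~\eqref{eq-cross}, it replaces $\om_j$ by the sum of its neighbors in the Dynkin diagram minus itself. The results are collected in Table~\ref{tab-om}. The last chamber has $m=0$, so it is $uC$, and its fundamental weights are the $u\lam_j$.

\begin{table}[htbp]
\caption{The weights $\om_{j,m}$, in column $j$ and row $m$, and the weights $u\lam_j$.}\label{tab-om}
\small
\[
\begin{array}{cc|llllllll}
 & &1&2&3&4&5&6&7&8\\ \hline
E_6&u\lam_j&00001_0&01000_0&00010_0&00100_0&10000_0&00000_{-1}\\
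&1&01000_1&00010_1&01001_1&01010_1&00100_1&10000_1\\
&2&00000_1&10000_2&00100_2&00101_2&10001_2&00001_1\\
&3&&&01000_2&10010_3&00010_2\\
&4&&&&00100_3\\ \hline
E_7&u\lam_j&000001_0&010000_0&000010_0&000100_0&001000_0&100000_0&000000_{-1}\\
&1&010000_1&000010_1&010001_1&010010_1&000100_1&001000_1&100000_1\\
&2&100000_2&001000_2&000100_2&000101_2&001001_2&100001_2&000001_1\\
&3&&010000_2&110000_3&001010_3&100010_3&000010_2&000000_1\\
&4&&&001000_3&100100_4&000100_3&000001_2\\
&5&&&&011000_4&000010_3\\
&6&&&&000100_4\\ \hline
E_8&1&0100000_1&0000100_1&0100010_1&0100101_1&0001001_1&0010001_1&1000001_1&0000001_1\\
&2&1000000_2&0010000_2&0001000_2&0001010_2&0010010_2&1000010_2&0000010_2&0000000_2\\
&3&&0100000_3&1100000_3&0010100_3&1000100_3&0000100_3&0000001_3\\
&4&&&0010000_4&1001000_4&0001000_4&0000010_4\\
&5&&&&0110000_5&0000100_5\\
&6&&&&0001000_6
\end{array}
\]
\end{table}

The orbits $W\lam_i$ have $27$ and $56$ elements. Tables~\ref{tab-e6} and~\ref{tab-e7} list all but the lowest. By Lemma~\ref{lem-rays}, the weight $x$ beside each index is the sum of the entries of Table~\ref{tab-om}, at most three, selected by the underlined digits. For example, the index $11\U{2}2\U{2}1$ of $E_6$ gives
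\[
x=\om_{3,2}+\om_{5,2}=00100_2+10001_2=10101_4=(-2,1,0,1,0,1).
\]

\begin{table}[htbp]
\caption{The corners $k\lam_1+x$ for $E_6$.}\label{tab-e6}
\small
\[
\begin{array}{cc|cc|cc|cc}
m&x&m&x&m&x&m&x\\ \hline
00000\U{1}&10000_1& 0000\U{1}1&00100_1& 000\U{1}11&01010_1& 0\U{1}0111&00010_1\\
00\U{1}111&01001_1& 0\U{11}111&01011_2& \U{1}01111&01000_1& 011\U{2}11&00101_2\\
\U{11}1111&01010_2& 0112\U{2}1&10001_2& \U{1}11\U{2}11&01101_3& 01122\U{2}&00001_1\\
\U{1}112\U{2}1&11001_3& 11\U{2}211&00100_2& \U{1}1122\U{2}&01001_2& 11\U{2}2\U{2}1&10101_4\\
11\U{2}22\U{2}&00101_3& 112\U{3}21&10010_3& 112\U{3}2\U{2}&10011_4& 1\U{2}2321&10000_2\\
1123\U{3}2&00010_2& 1\U{2}232\U{2}&10001_3& 1\U{2}23\U{3}2&10010_4& 122\U{4}32&00100_3\\
12\U{3}432&01000_2& \U{2}23432&00000_1& & & &
\end{array}
\]
\end{table}

\begin{table}[htbp]
\caption{The corners $k\lam_7+x$ for $E_7$.}\label{tab-e7}
\small
\[
\begin{array}{cc|cc|cc|cc}
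m&x&m&x&m&x&m&x\\ \hline
000000\U{1}&100000_1& 00000\U{1}1&001000_1& 0000\U{1}11&000100_1& 000\U{1}111&010010_1\\
0\U{1}01111&000010_1& 00\U{1}1111&010001_1& 0\U{11}1111&010011_2& \U{1}011111&010000_1\\
011\U{2}111&000101_2& \U{11}11111&010010_2& 0112\U{2}11&001001_2& \U{1}11\U{2}111&010101_3\\
01122\U{2}1&100001_2& \U{1}112\U{2}11&011001_3& 11\U{2}2111&000100_2& 011222\U{2}&000001_1\\
\U{1}1122\U{2}1&110001_3& 11\U{2}2\U{2}11&001101_4& \U{1}11222\U{2}&010001_2& 11\U{2}22\U{2}1&100101_4\\
112\U{3}211&001010_3& 11\U{2}222\U{2}&000101_3& 112\U{3}2\U{2}1&101011_5& 1\U{2}23211&001000_2\\
112\U{3}22\U{2}&001011_4& 1123\U{3}21&100010_3& 1\U{2}232\U{2}1&101001_4& 1123\U{3}2\U{2}&100011_4\\
1\U{2}2322\U{2}&001001_3& 1\U{2}23\U{3}21&101010_5& 11233\U{3}2&000010_2& 1\U{2}23\U{3}2\U{2}&101011_6\\
122\U{4}321&100100_4& 1\U{2}233\U{3}2&001010_4& 122\U{4}32\U{2}&100101_5& 12\U{3}4321&110000_3\\
122\U{4}3\U{3}2&100110_6& 12\U{3}432\U{2}&110001_4& \U{2}234321&100000_2& 1224\U{4}32&000100_3\\
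12\U{3}43\U{3}2&110010_5& \U{2}23432\U{2}&100001_3& 12\U{3}4\U{4}32&110100_6& \U{2}2343\U{3}2&100010_4\\
123\U{5}432&011000_4& \U{2}234\U{4}32&100100_5& 1\U{3}35432&010000_2& \U{2}23\U{5}432&111000_6\\
\U{23}35432&110000_4& 22\U{4}5432&001000_3& 2\U{34}5432&011000_5& 234\U{6}432&000100_4\\
2346\U{5}32&000010_3& 23465\U{4}2&000001_2& 234654\U{3}&000000_1& &
\end{array}
\]
\end{table}

It remains to see that the stated generators are reducing relations. Let $c=\xi+x$, where $x$ has level $d$. Then $y_0(c)=1-d$ and $y_j(c)=x_j+1$ for $j\ne0,i$. The reflection $s_j$ adds $y_j$ to the values at the neighboring nodes of the affine diagram, and negates $y_j$. Reflect successively along the path $0,2,4$ for $E_6$, or $0,1,3,4$ for $E_7$. The value met on arriving at a node is the sum of the original values up to and including that node. One of these sums vanishes if
\begin{align*}
E_6:&\quad d\in\{1,\ 2+x_2,\ 3+x_2+x_4\},\\
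E_7:&\quad d\in\{1,\ 2+x_1,\ 3+x_1+x_3,\ 4+x_1+x_3+x_4\}.
\end{align*}
In that event $[c]$ lies in $I_k$ and is itself a reducing relation. The weights $x$ that fail this test are the sixteen in Table~\ref{tab-f}. For each of them the first $q$ sums are negative, and the first $q$ reflections lead to the weight $\xi+u\eta$ shown. The dominant weight $\eta$ is read off from the rows $u\lam_j$ of Table~\ref{tab-om}. By Lemma~\ref{lem-product}, $[c]-f_x[\xi]$ is a reducing relation, and Main Lemma~\ref{lem-main} completes the proof for $E_6$ and $E_7$.

\begin{table}[htbp]
\caption{The nonzero coefficients $f_x=(-1)^q[\eta]$ for $E_6$ (left) and $E_7$ (right).}\label{tab-f}
\small
\[
\begin{array}[t]{cclc}
x&q&u\eta&f_x\\ \hline
10001_2&1&00001_0&-[\lam_1]\\
01101_3&2&01001_0&[\lam_1+\lam_2]\\
10101_4&2&00001_{-1}&[\lam_1+\lam_6]\\
00101_3&2&00001_0&[\lam_1]\\
10000_2&1&00000_0&-1\\
00100_3&2&00000_0&1
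\end{array}
\qquad\qquad
\begin{array}[t]{cclc}
x&q&u\eta&f_x\\ \hline
100001_2&1&000001_0&-[\lam_1]\\
011001_3&2&010001_0&[\lam_1+\lam_2]\\
001010_3&2&000010_0&[\lam_3]\\
101001_4&2&000001_{-1}&[\lam_1+\lam_7]\\
001001_3&2&000001_0&[\lam_1]\\
100101_5&3&000001_{-1}&-[\lam_1+\lam_7]\\
100000_2&1&000000_0&-1\\
100100_5&3&000000_{-1}&-[\lam_7]\\
001000_3&2&000000_0&1\\
000100_4&3&000000_0&-1
\end{array}
\]
\end{table}

\subsection{Types $F_4$ and $E_8$}\label{sec-fe}

\subsubsection*{$F_4$}
The outward indices are the twelve positive long roots. By~\eqref{eq-cross}, crossing wall $1$, $2$, $3$ or $4$ replaces the corresponding weight by
\[
\om_2-\om_1,\qquad \om_1+2\om_3-\om_2,\qquad \om_2+\om_4-\om_3,\qquad \om_3-\om_4
\]
respectively. The first row of Table~\ref{tab-f4} is the chamber $C$. Each later row comes from the indicated earlier row by one crossing, and records the weight that changes. The last two columns are $\sum_{b_j>0}\om_j$ and $\sum_{b_j<0}\om_j$. Corollary~\ref{cor-uniform} gives the stated generators.

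\begin{table}[htbp]
\caption{The corners $\lceil k/2\rceil\lam_1+x$ for $F_4$.}\label{tab-f4}
\small
\[
\begin{array}{cc|ll|ll}
\text{row}&\text{from}&b&\text{new weight}&x\ (k\text{ even})&x\ (k\text{ odd})\\ \hline
1& &(1,0,0,0)& &(1,0,0,0)&(0,0,0,0)\\
2&1&(-1,1,0,0)&\om_1=(-1,1,0,0)&(0,1,0,0)&(-1,1,0,0)\\
3&2&(0,-1,2,0)&\om_2=(-1,0,2,0)&(0,0,1,0)&(-1,0,2,0)\\
4&3&(0,1,-2,2)&\om_3=(-1,0,1,1)&(-1,0,2,1)&(-1,0,1,1)\\
5&4&(0,1,0,-2)&\om_4=(-1,0,1,0)&(-1,0,2,0)&(-1,0,1,0)\\
6&4&(1,-1,0,2)&\om_2=(-2,1,0,2)&(-1,1,0,1)&(-2,1,0,2)\\
7&6&(1,-1,2,-2)&\om_4=(-1,0,1,0)&(-2,1,1,1)&(-3,1,1,2)\\
8&6&(-1,0,0,2)&\om_1=(-1,0,0,2)&(0,0,0,1)&(-1,0,0,2)\\
9&7&(1,1,-2,0)&\om_3=(-2,1,0,1)&(-3,2,0,2)&(-2,1,0,1)\\
10&7&(-1,0,2,-2)&\om_1=(-1,0,0,2)&(-1,0,1,1)&(-2,0,1,2)\\
11&9&(2,-1,0,0)&\om_2=(-3,2,0,0)&(-1,1,0,0)&(-3,2,0,0)\\
12&9&(-1,2,-2,0)&\om_1=(-1,0,0,2)&(-2,1,0,2)&(-3,1,0,3)
\end{array}
\]
\end{table}

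\subsubsection*{$E_8$}
We keep the notation of Section~\ref{sec-e67}. Start from $C$, where $m=23465432$. Cross wall $8$ and then the first twenty walls of the sequence for $E_7$. This ends at $m=11111111$ and gives the last block of Table~\ref{tab-om}. The outward indices are the $120$ positive roots. Table~\ref{tab-e8} lists them with the sums $x=\sum_{b_j>0}\om_{j,m_j}$. For even $k$ the corners are $\frac k2\lam_8+x$.

Now let $k$ be odd. The negative coordinates of a positive root all equal $-1$, and $\lam_8=\sum b_j\om_j$. Hence
\[
c_D=\frac{k+1}2\,\lam_8+\sum_{b_j<0}\om_j=\frac{k-1}2\,\lam_8+\sum_{b_j>0}b_j\om_j .
\]
The last sum is $2x$ if $b$ is one of the eight simple roots, and is $x$ otherwise. Corollary~\ref{cor-uniform} completes the proof of Theorem~\ref{thm-main}.\qed

\begin{table}[htbp]
\caption{The positive roots of $E_8$ and their weights $x$, to be read across the rows.}\label{tab-e8}
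\small
\[
\begin{array}{cc|cc|cc|cc}
m&x&m&x&m&x&m&x\\ \hline
\U{1}0000000&0100000_1& 00\U{1}00000&0100010_1& 000\U{1}0000&0100101_1& 0\U{1}000000&0000100_1\\
0000\U{1}000&0001001_1& 00000\U{1}00&0010001_1& 000000\U{1}0&1000001_1& 0000000\U{1}&0000001_1\\
\U{1}0\U{1}00000&0200010_2& 00\U{11}0000&0200111_2& 0\U{1}0\U{1}0000&0100201_2& 000\U{11}000&0101102_2\\
0000\U{11}00&0011002_2& 00000\U{11}0&1010002_2& 000000\U{11}&1000002_2& \U{1}01\U{1}0000&0200101_2\\
0\U{11}10000&0100110_2& 00\U{1}1\U{1}000&0101011_2& 0\U{1}01\U{1}000&0001101_2& 000\U{1}1\U{1}00&0110102_2\\
0000\U{1}1\U{1}0&1001002_2& 00000\U{1}1\U{1}&0010002_2& \U{11}110000&0100100_2& \U{1}011\U{1}000&0101001_2\\
0\U{11}1\U{1}000&0101111_3& 00\U{1}11\U{1}00&0110011_2& 0\U{1}011\U{1}00&0010101_2& 000\U{1}11\U{1}0&1100102_2\\
0000\U{1}11\U{1}&0001002_2& \U{11}11\U{1}000&0101101_3& 011\U{2}1000&0001010_2& \U{1}0111\U{1}00&0110001_2\\
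0\U{11}11\U{1}00&0110111_3& 00\U{1}111\U{1}0&1100011_2& 0\U{1}0111\U{1}0&1000101_2& 000\U{1}111\U{1}&0100102_2\\
\U{1}11\U{2}1000&0101010_3& \U{11}111\U{1}00&0110101_3& 011\U{2}1\U{1}00&0011011_3& \U{1}01111\U{1}0&1100001_2\\
0\U{11}111\U{1}0&1100111_3& 00\U{1}1111\U{1}&0100011_2& 0\U{1}01111\U{1}&0000101_2& 11\U{2}21000&0001000_2\\
\U{1}11\U{2}1\U{1}00&0111011_4& 0112\U{2}100&0010010_2& \U{11}1111\U{1}0&1100101_3& 011\U{2}11\U{1}0&1001011_3\\
\U{1}011111\U{1}&0100001_2& 0\U{11}1111\U{1}&0100111_3& 11\U{2}21\U{1}00&0011001_3& \U{1}112\U{2}100&0110010_3\\
\U{1}11\U{2}11\U{1}0&1101011_4& 0112\U{2}1\U{1}0&1010011_3& \U{11}11111\U{1}&0100101_3& 011\U{2}111\U{1}&0001011_3\\
11\U{2}2\U{2}100&0011010_4& 11\U{2}211\U{1}0&1001001_3& \U{1}112\U{2}1\U{1}0&1110011_4& 01122\U{2}10&1000010_2\\
\U{1}11\U{2}111\U{1}&0101011_4& 0112\U{2}11\U{1}&0010011_3& 112\U{3}2100&0010100_3& 11\U{2}2\U{2}1\U{1}0&1011011_5\\
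\U{1}1122\U{2}10&1100010_3& 11\U{2}2111\U{1}&0001001_3& \U{1}112\U{2}11\U{1}&0110011_4& 01122\U{2}1\U{1}&1000011_3\\
1\U{2}232100&0010000_2& 112\U{3}21\U{1}0&1010101_4& 11\U{2}22\U{2}10&1001010_4& 11\U{2}2\U{2}11\U{1}&0011011_5\\
\U{1}1122\U{2}1\U{1}&1100011_4& 011222\U{2}1&0000010_2& 1\U{2}2321\U{1}0&1010001_3& 112\U{3}2\U{2}10&1010110_5\\
112\U{3}211\U{1}&0010101_4& 11\U{2}22\U{2}1\U{1}&1001011_5& \U{1}11222\U{2}1&0100010_3& 1\U{2}232\U{2}10&1010010_4\\
1123\U{3}210&1000100_3& 1\U{2}23211\U{1}&0010001_3& 112\U{3}2\U{2}1\U{1}&1010111_6& 11\U{2}222\U{2}1&0001010_4\\
1\U{2}23\U{3}210&1010100_5& 1\U{2}232\U{2}1\U{1}&1010011_5& 1123\U{3}21\U{1}&1000101_4& 112\U{3}22\U{2}1&0010110_5\\
122\U{4}3210&1001000_4& 1\U{2}23\U{3}21\U{1}&1010101_6& 1\U{2}2322\U{2}1&0010010_4& 1123\U{3}2\U{2}1&1000110_5\\
12\U{3}43210&1100000_3& 122\U{4}321\U{1}&1001001_5& 1\U{2}23\U{3}2\U{2}1&1010110_7& 11233\U{3}21&0000100_3\\
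\U{2}2343210&1000000_2& 12\U{3}4321\U{1}&1100001_4& 122\U{4}32\U{2}1&1001010_6& 1\U{2}233\U{3}21&0010100_5\\
\U{2}234321\U{1}&1000001_3& 12\U{3}432\U{2}1&1100010_5& 122\U{4}3\U{3}21&1001100_7& \U{2}23432\U{2}1&1000010_4\\
12\U{3}43\U{3}21&1100100_6& 1224\U{4}321&0001000_4& \U{2}2343\U{3}21&1000100_5& 12\U{3}4\U{4}321&1101000_7\\
\U{2}234\U{4}321&1001000_6& 123\U{5}4321&0110000_5& \U{2}23\U{5}4321&1110000_7& 1\U{3}354321&0100000_3\\
22\U{4}54321&0010000_4& \U{23}354321&1100000_5& 2\U{34}54321&0110000_7& 234\U{6}4321&0001000_6\\
2346\U{5}321&0000100_5& 23465\U{4}21&0000010_4& 234654\U{3}1&0000001_3& 2346543\U{2}&0000000_2
\end{array}
\]
\end{table}

\subsubsection*{Comparison with Douglas's lists}
The generators from rows $1$ to $12$ of Table~\ref{tab-f4} occupy the following positions in the lists for $F_4$ in~\cite[Theorem~1.1]{douglas}:
\begin{align*}
k\text{ even}:&\quad 1,\,2,\,5,\,16,\,15,\,9,\,14,\,20,\,13,\,19,\,17,\,18;\\
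k\text{ odd}:&\quad 14,\,1,\,2,\,3,\,15,\,4,\,5,\,16,\,17,\,18,\,19,\,20.
\end{align*}
For $E_8$ at even level, our generators are those of~\cite[Table~1]{douglas}, in the same order. At odd level they are entries $1$--$76$ and $162$--$205$ of~\cite[Tables~2-1 and~2-2]{douglas}, counted across the rows. These are the first $76$ sums and the first $44$ single characters.

Every other entry of these lists is either a single character of level $k+1$, or a sum of two characters whose weights differ by a multiple of $\theta$ and whose levels add up to $2k+2$. It is therefore an element $r(c)$ of $I_k$. So Douglas's lists also generate $I_k$, and his theorem follows in full.

\clearpage

\end{document}
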